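# A short proof of local well-posedness for inviscid SQG on a bounded domain in the critical Besov space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwabuchi proved that the inviscid surface quasi-geostrophic equation on a smooth bounded planar domain has a unique local solution for data in the critical Besov space $\dot B^2_{2,1}$ of the Dirichlet Laplacian. We give a short proof of the full theorem. It uses the ordinary Galerkin scheme, $L^2$ elliptic regularity and the Gagliardo–Nirenberg inequalities. It needs no spectral multiplier theorem, fractional product estimate or weak compactness argument. The same estimates also give continuous dependence on the data in the critical norm.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary, let $A=-\Delta$ be the Dirichlet Laplacian, and let $\Lambda=A^{1/2}$. With $\nabla^\perp=(-\partial_2,\partial_1)$, the inviscid SQG equation is

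$$
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\Lambda^{-1}\theta,\qquad \theta(0)=\theta_0 . \tag{SQG}
$$

Write $B^s=\dot B^s_{2,1}(A)$; the definition is recalled in Section 2. We prove the main theorem of [Iw26].

**Theorem 1 (Iwabuchi).** *For every $\theta_0\in B^2$ there are $T>0$ and a solution*

$$
\theta\in C([0,T];B^2)\cap C^1([0,T];B^1)
$$

*of (SQG). It is unique in the class*

$$
\mathcal U_T=C([0,T];W^{1,\infty}(\Omega))\cap C^1([0,T];L^2(\Omega)).
$$

*If $R>0$ and $\|\theta_0\|_{B^2}\le R$, one can take $T=c/R$ with $c=c(\Omega)>0$.*

### Previous results

In the whole space, the critical Besov theory goes back to work on the Euler equations by Vishik [Vi98] and Chae [Ch04]. On bounded domains, Constantin and Nguyen [CN18] proved local existence and uniqueness for (SQG) in the subcritical spaces $H^1_0\cap W^{2,p}$, $2<p<\infty$. They also pointed out the basic obstacle: $u\cdot\nabla\theta$ vanishes on $\partial\Omega$, but its derivatives in general do not. One can therefore apply $A$ to the equation once, but cannot iterate.

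The critical result is due to Iwabuchi [Iw26], and his is the only proof I know. It uses:

- $L^p$ bounds for spectral multipliers and their first two derivatives, including $p=\infty$;
- a fractional bilinear estimate, proved with boundary cutoffs;
- an equivalent Besov norm built from resolvents, following [Iw21];
- a doubly regularized equation, with a frequency-localized energy estimate split into six interactions;
- weak-$*$ compactness in a Chemin–Lerner space.

### What is new

The contribution is a proof that uses none of these tools. It starts from the equation for $\omega=A\theta$, written as

$$
\partial_t\omega+u\cdot\nabla\omega=\operatorname{div}\big((\nabla u+\nabla u^{T})\nabla\theta\big),
$$

and makes two observations.

1. The quantity $[f]=\|f\|_{L^2}^{1/2}\|f\|_{H^2}^{1/2}$ is submultiplicative up to a constant, and it controls $\|\nabla f\|_{B^0}$ with no boundary condition on $f$. This bounds the right-hand side in $B^0$ without comparing the frequencies of the two factors.
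2. The Galerkin transport flow is orthogonal on $L^2$ and bounded on $H^1_0$. Hence it is almost diagonal on sharp dyadic blocks, and so bounded on $B^0$. No commutator with a frequency cutoff appears.

Duhamel's formula then closes the estimate. Theorem 1 is proved in Sections 2–5. Section 6 is not needed for it, and adds two facts not stated in [Iw26]: the solution depends continuously on the data in $B^2$, and the Galerkin approximations converge in $B^2$.

### Borrowed ideas

Applying $A$ to the Galerkin system comes from the treatment of dissipative SQG in [CI16, CN18]. Transporting each dyadic block separately is the idea of Vishik [Vi98] and Hmidi–Keraani [HK08]. Reducing to a linear flow on a space of lower regularity follows Kato [Ka75]. The use of $[f]$ is an elementary form of real interpolation, and Lemma 2(c) reflects the classical fact that $D(\Lambda^s)$ carries no boundary condition for $s<1/2$ [LM72]. The arguments for uniqueness and time continuity are the standard ones, also used in [Iw26].

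## 2. Setting

Functions are real-valued. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. Constants $C$ depend only on $\Omega$.

### The spaces

For $j\in\mathbb Z$, let $P_j$ be the orthogonal projection onto the span of the eigenfunctions of $\Lambda$ with eigenvalues in $[2^j,2^{j+1})$. It has finite rank, and it is zero for all sufficiently negative $j$. Put

$$
\Pi_n=\sum_{j\le n}P_j,\qquad E_n=\Pi_nL^2,\qquad E=\bigcup_nE_n .
$$

Functions in $E$ are smooth on $\overline\Omega$ and vanish on $\partial\Omega$. For $s\ge0$, let $B^s$ be the Banach space of $f\in L^2$ with

$$
\|f\|_{B^s}=\sum_j\|\Lambda^sP_jf\|<\infty .
$$

The space $E$ is dense in $B^s$, and $B^2\subset B^1\subset B^0$ continuously. Directly from the definition,

$$
\|\Lambda^sf\|\le\|f\|_{B^s},\qquad \|Af\|_{B^0}=\|f\|_{B^2},\qquad \|(1-\Pi_n)f\|\le2^{-sn}\|f\|_{B^s}. \tag{1}
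$$

This is the space of [Iw26]. There the norm is $\sum_j2^{sj}\|\phi_j(\Lambda)f\|$, where $\phi_j=\phi_0(2^{-j}\,\cdot)$ is a smooth partition of unity on $(0,\infty)$ with $\operatorname{supp}\phi_j\subset[2^{j-1},2^{j+1}]$. When that norm is finite, $f=\sum_j\phi_j(\Lambda)f$ converges in $L^2$. The two norms are equivalent because

$$
\phi_j(\Lambda)=\phi_j(\Lambda)(P_{j-1}+P_j),\qquad P_j=P_j\big(\phi_j(\Lambda)+\phi_{j+1}(\Lambda)\big).
$$

### Classical inequalities

We have $\|\nabla f\|=\|\Lambda f\|$ on $H^1_0=D(\Lambda)$. Poincaré's inequality and the Dirichlet estimate $\|f\|_{H^{m+2}}\le C\|\Delta f\|_{H^m}$ [Ev10, §6.3] then give

$$
\|f\|_{H^m}\le C\|\Lambda^mf\|\qquad(f\in E,\ m=0,\dots,4). \tag{2}
$$

For smooth scalar, vector or matrix functions on $\overline\Omega$, with no boundary condition, set

$$
[f]=\|f\|^{1/2}\|f\|_{H^2}^{1/2}.
$$

For such functions we use the Gagliardo–Nirenberg inequalities [Ni59]

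$$
\|f\|_{H^1}+\|f\|_\infty\le C[f],\qquad \|\nabla f\|_{L^4}^2\le C\|f\|_\infty\|f\|_{H^2}, \tag{3}
$$

and the trace inequality

$$
\|f\|_{L^2(\partial\Omega)}^2\le C\|f\|\,\|f\|_{H^1}. \tag{4}
$$

The latter is the divergence theorem applied to $|f|^2\nu$, where $\nu$ is a smooth extension of the outer unit normal. No other estimates are imported.

### Two identities

Write

$$
u_f=\nabla^\perp\Lambda^{-1}f,\qquad N(f,g)=u_f\cdot\nabla g,\qquad Q(f,g)=\operatorname{div}\big((\nabla u_f+\nabla u_f^T)\nabla g\big).
$$

Note that $\|u_f\|=\|f\|$. The first identity is

$$
\langle u_f\cdot\nabla g,\,g\rangle=0\qquad(f\in L^2,\ g\in W^{1,\infty}). \tag{5}
$$

Indeed, $\int_\Omega\nabla^\perp\psi\cdot\nabla(g^2)=0$ for $\psi\in C_c^\infty(\Omega)$, and hence by density for $\psi=\Lambda^{-1}f\in H^1_0$.

Now let $f,g\in E$ and $u=u_f$. On $\partial\Omega$ the field $u$ is tangent and $\nabla g$ is normal. So the smooth function $N(f,g)$ vanishes on $\partial\Omega$ and belongs to $D(A)$. Since $\operatorname{div}u=0$, summing over repeated indices gives

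$$
\Delta(u\cdot\nabla g)-u\cdot\nabla\Delta g
=\Delta u_b\,\partial_bg+2\,\partial_au_b\,\partial_a\partial_bg
=\partial_a\big((\partial_au_b+\partial_bu_a)\partial_bg\big).
$$

This is the second identity:

$$
A\,N(f,g)=N(f,Ag)-Q(f,g)\qquad(f,g\in E). \tag{6}
$$

## 3. The bilinear estimates

**Lemma 2.** *Let $f,g\in C^\infty(\overline\Omega)$. Then:*

*(a) $[fg]\le C[f][g]$;*

*(b) $\|f\|_{B^1}\le C[f]$ if $f=0$ on $\partial\Omega$;*

*(c) $\|\partial_if\|_{B^0}\le C[f]$ for $i=1,2$, whatever the boundary values of $f$.*

*Proof.* (a) The Leibniz rule and the $L^4$ inequality in (3) give

$$
\|fg\|_{H^2}\le C\big(\|f\|_\infty\|g\|_{H^2}+\|g\|_\infty\|f\|_{H^2}\big).
$$

Multiply by $\|fg\|$. Bound this factor by $\|f\|_\infty\|g\|$ in the first term and by $\|g\|_\infty\|f\|$ in the second. By (3),

$$
[fg]^2\le C\big(\|f\|_\infty^2[g]^2+\|g\|_\infty^2[f]^2\big)\le C[f]^2[g]^2 .
$$

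For (b) and (c), normalize $[f]=1$, so that $\|f\|=\mu^{-1}$ and $\|f\|_{H^2}=\mu$ for some $\mu>0$.

(b) Here $f\in D(A)$, so

$$
\|\Lambda P_jf\|\le\min\big(2^{j+1}\|f\|,\ 2^{-j}\|Af\|\big)\le C\min\big(2^j/\mu,\ \mu/2^j\big).
$$

The sum over $j$ is bounded independently of $\mu$.

(c) Let $F=\partial_if$. By (3), $\|F\|\le C$, and also $\|F\|_{H^1}\le C\mu$. Take $v\in P_jL^2$ with $\|v\|=1$. Since $v$ vanishes on $\partial\Omega$,

$$
|\langle F,v\rangle|=|\langle f,\partial_iv\rangle|\le 2^{j+1}/\mu .
$$

For a second bound, put $h=A^{-1}v$. Then $\|\nabla h\|\le2^{-j}$, and $\|\nabla h\|_{H^1}\le C$ by (2). Green's formula and (4), applied to $F$ and to $\nabla h$, give

$$
|\langle F,v\rangle|=\Big|\int_\Omega\nabla F\cdot\nabla h-\int_{\partial\Omega}F\,\partial_\nu h\Big|\le C\mu2^{-j}+C\mu^{1/2}2^{-j/2}.
$$

Take the supremum over $v$. Using the first bound when $2^j\le\mu$ and the second otherwise,

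$$
\sum_j\|P_jF\|\le C\sum_{2^j\le\mu}\frac{2^j}{\mu}+C\sum_{2^j>\mu}\Big(\frac{\mu}{2^j}\Big)^{1/2}\le C. \qquad\square
$$

**Proposition 3.** *There is $K=K(\Omega)>0$ such that, for all $f,g\in E$,*

$$
\|f\|_\infty+\|\nabla f\|_\infty+\|\nabla u_f\|_\infty\le K\|f\|_{B^2}, \tag{7}
$$

$$
\|N(f,g)\|_{B^1}+\|Q(f,g)\|_{B^0}\le K\|f\|_{B^2}\|g\|_{B^2}. \tag{8}
$$

*Proof.* Since $\|f\|_{B^2}=\sum_k\|P_kf\|_{B^2}$, the triangle inequality reduces both claims to single blocks $f=P_kf$ and $g=P_lg$. By (2), each of $f,\nabla f,u_f,\nabla u_f$ has $L^2$ norm at most $C\|\Lambda f\|$ and $H^2$ norm at most $C\|\Lambda^3f\|$. As $f$ is a single block,

$$
[f]+[\nabla f]+[u_f]+[\nabla u_f]\le C\|\Lambda f\|^{1/2}\|\Lambda^3f\|^{1/2}\le C\|\Lambda^2f\|=C\|f\|_{B^2}.
$$

The same holds for $g$. Now (7) follows from (3). Since $N(f,g)$ vanishes on $\partial\Omega$, Lemma 2 gives

$$
\begin{aligned}
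\|N(f,g)\|_{B^1}&\le C[u_f\cdot\nabla g]\le C[u_f][\nabla g],\\
\|Q(f,g)\|_{B^0}&\le C\big[(\nabla u_f+\nabla u_f^T)\nabla g\big]\le C[\nabla u_f][\nabla g].
\end{aligned}
$$

This proves (8). $\square$

By density, $B^2\subset C^1(\overline\Omega)$ continuously, and $N$ extends to a bounded bilinear map $B^2\times B^2\to B^1$. The extension is still the product $u_f\cdot\nabla g$, because $\|u_f\cdot\nabla g\|\le\|f\|\,\|\nabla g\|_\infty$.

## 4. The linear Galerkin flow

**Lemma 4.** *Let $f\in C([0,\tau];E_n)$ and $u=u_f$, and assume $\int_0^\tau\|\nabla u\|_\infty\,dt\le\log2$. Let $U(t,s):E_n\to E_n$ be the solution operator of the linear ODE*

$$
\partial_tw+\Pi_n(u\cdot\nabla w)=0 .
$$

*Then, for all $s,t\in[0,\tau]$ and all $j,k$, the $L^2$ operator norm on $E_n$ satisfies*

$$
\|P_kU(t,s)P_j\|\le4\cdot2^{-|j-k|}.
$$

*Proof.* Let $w$ be a solution and pair the equation with $Aw\in E_n$. Since $u\cdot\nabla w$ vanishes on $\partial\Omega$,

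$$
\frac12\frac d{dt}\|\nabla w\|^2=-\langle\nabla(u\cdot\nabla w),\nabla w\rangle=-\sum_i\langle\partial_iu\cdot\nabla w,\partial_iw\rangle .
$$

The last step uses (5) with $g=\partial_iw$. The right side is at most $\|\nabla u\|_\infty\|\nabla w\|^2$ in absolute value. Gronwall's inequality, in either time direction, gives $\|\Lambda U(t,s)v\|\le2\|\Lambda v\|$ for $v\in E_n$. Therefore

$$
\|P_kU(t,s)P_jv\|\le2^{-k}\|\Lambda U(t,s)P_jv\|\le4\cdot2^{j-k}\|v\| .
$$

By (5), $U(t,s)$ preserves the $L^2$ norm, so $U(t,s)^*=U(s,t)$. The adjoint of $P_kU(t,s)P_j$ is thus $P_jU(s,t)P_k$, which has norm at most $4\cdot2^{k-j}$ by the bound just proved. $\square$

## 5. Proof of Theorem 1

Let $\|\theta_0\|_{B^2}\le R$, and set

$$
M=24R,\qquad T=\frac1{48KM}.
$$

For $n\ge0$, let $\theta^n$ solve the ODE in $E_n$

$$
\partial_t\theta^n+\Pi_nN(\theta^n,\theta^n)=0,\qquad\theta^n(0)=\Pi_n\theta_0 . \tag{9}
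$$

By (5) the $L^2$ norm is conserved, so $\theta^n$ exists for all time.

### Step 1. The uniform bound

Put $\omega=A\theta^n$ and $u=u_{\theta^n}$. Since $A$ commutes with $\Pi_n$ on $D(A)$, identity (6) gives

$$
\partial_t\omega+\Pi_n(u\cdot\nabla\omega)=\Pi_nQ(\theta^n,\theta^n).
$$

By Duhamel's formula,

$$
\omega(t)=U(t,0)\Pi_nA\theta_0+\int_0^tU(t,s)\Pi_nQ(\theta^n,\theta^n)(s)\,ds .
$$

Define

$$
X(\tau)=\sum_k\sup_{0\le t\le\tau}\|AP_k\theta^n(t)\| .
$$

The sum is finite, so $X$ is continuous. Also $X(0)\le R$, and $\|\theta^n(t)\|_{B^2}\le X(\tau)$ for $t\le\tau$.

Suppose that $\tau\le T$ and $X(\tau)\le M$. By (7), $\int_0^\tau\|\nabla u\|_\infty\,dt\le KMT<\log2$. So Lemma 4 applies and yields

$$
\sup_{0\le t\le\tau}\|AP_k\theta^n(t)\|\le4\sum_j2^{-|j-k|}\Big(\|P_jA\theta_0\|+\int_0^\tau\|P_jQ(\theta^n,\theta^n)\|\,ds\Big). \tag{10}
$$

Sum over $k$, using $\sum_k2^{-|j-k|}=3$ and (8):

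$$
X(\tau)\le12\,(R+TKM^2)=\tfrac34M .
$$

By continuity, $X$ cannot reach $M$ on $[0,T]$. Hence (10) holds with $\tau=T$, and

$$
\sum_k\sup_{0\le t\le T}\|AP_k\theta^n(t)\|\le M\qquad\text{for all }n. \tag{11}
$$

### Step 2. Stability in $L^2$ and uniqueness

Suppose that $f,g\in\mathcal U_T$ satisfy $\partial_tf+N(f,f)=r$ and $\partial_tg+N(g,g)=\tilde r$. Then $w=f-g$ solves

$$
\partial_tw+N(w,f)+N(g,w)=r-\tilde r .
$$

Pair with $w$, and use (5) and $\|u_w\|=\|w\|$:

$$
\frac12\frac d{dt}\|w\|^2\le\|\nabla f\|_\infty\|w\|^2+\|r-\tilde r\|\,\|w\| .
$$

Gronwall's inequality gives

$$
\sup_{[0,T]}\|f-g\|\le\exp\Big(\int_0^T\|\nabla f\|_\infty\,dt\Big)\Big(\|f(0)-g(0)\|+\int_0^T\|r-\tilde r\|\,dt\Big). \tag{12}
$$

Taking $r=\tilde r=0$ proves uniqueness in $\mathcal U_T$. No boundary condition on $f$ or $g$ was used.

### Step 3. Convergence

By (9),

$$
\partial_t\theta^n+N(\theta^n,\theta^n)=r_n,\qquad r_n=(1-\Pi_n)N(\theta^n,\theta^n). \tag{13}
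$$

By (1), (8) and (11), $\|r_n\|\le2^{-n}KM^2$ on $[0,T]$. So for $m\ge n$, estimates (12) and (7) give

$$
\sup_{[0,T]}\|\theta^m-\theta^n\|\le e^{KMT}\big(4^{-n}R+2\cdot2^{-n}TKM^2\big)\le4R\,2^{-n}. \tag{14}
$$

Thus $\theta^n$ converges in $C([0,T];L^2)$ to some $\theta$.

### Step 4. The limit is the required solution

Each $AP_k$ is bounded on $L^2$. So by Fatou's lemma, (11) holds with $\theta$ in place of $\theta^n$. This says that the series $\theta=\sum_kP_k\theta$, whose terms belong to $C([0,T];B^2)$, converges absolutely in that space. Hence $\theta\in C([0,T];B^2)$.

Next,

$$
\|\nabla(\theta^n-\theta)\|^2\le\|A(\theta^n-\theta)\|\,\|\theta^n-\theta\|\le2M\|\theta^n-\theta\|\to0
$$

uniformly in time. Since $\|N(f,g)\|_{L^1}\le\|f\|\,\|\nabla g\|$, we can integrate (13) in time and pass to the limit in $L^1(\Omega)$:

$$
\theta(t)=\theta_0-\int_0^tN(\theta,\theta)(s)\,ds .
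$$

The integrand is continuous with values in $B^1$, because $N:B^2\times B^2\to B^1$ is bounded. Therefore $\theta\in C^1([0,T];B^1)$ and $\theta$ solves (SQG). Finally $\theta\in\mathcal U_T$, since $B^2\subset C^1(\overline\Omega)$ and $B^1\subset L^2$. Theorem 1 is proved. $\blacksquare$

## 6. A complement: continuous dependence

**Theorem 5.** *Let $R$ and $T$ be as in Section 5. The map $\theta_0\mapsto\theta$ is continuous from the ball $\{\|\theta_0\|_{B^2}\le R\}$ of $B^2$ to $C([0,T];B^2)$. For each such $\theta_0$, the Galerkin approximations $\theta^n$ converge to $\theta$ in $C([0,T];B^2)$.*

*Proof.* We combine $L^2$ stability with uniform smallness of the high frequencies, a standard strategy (see [ABITZ24]).

Let $\mathcal K$ be a compact subset of the ball. Let $\mathcal F$ be the set of all solutions of (9) with $n\ge0$ and $\theta_0\in\mathcal K$. The numbers

$$
\varepsilon_J=\sup_{f\in\mathcal F}\ \sum_{k>J}\ \sup_{0\le t\le T}\|AP_kf(t)\|\le M
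$$

decrease to a limit $\varepsilon$ as $J\to\infty$. We claim that $\varepsilon=0$.

Consider the seminorms

$$
p_J(F)=4\sum_{k>J}\sum_j2^{-|j-k|}\|P_jF\|\le12\|F\|_{B^0}.
$$

They are uniformly bounded and tend to zero pointwise on $B^0$, so they tend to zero uniformly on compact subsets of $B^0$. By (10),

$$
\varepsilon_J\le\sup_{\theta_0\in\mathcal K}p_J(A\theta_0)+T\sup_{f\in\mathcal F,\ 0\le t\le T}p_J\big(Q(f,f)(t)\big).
$$

Fix $L$. By (8), at every time,

$$
\|Q(f,f)-Q(\Pi_Lf,\Pi_Lf)\|_{B^0}\le2KM\varepsilon_L .
$$

The function $Q(\Pi_Lf,\Pi_Lf)$ lies in the set $\{Q(g,g):g\in E_L,\ \|g\|_{B^2}\le M\}$, which is compact in $B^0$ because $E_L$ is finite-dimensional. The set $A\mathcal K$ is also compact in $B^0$. Letting $J\to\infty$ gives

$$
\varepsilon\le24KMT\,\varepsilon_L=\tfrac12\varepsilon_L .
$$

Letting $L\to\infty$ gives $\varepsilon=0$.

By Fatou's lemma, the tail bound $\varepsilon_J$ also holds on the closure $\overline{\mathcal F}$ of $\mathcal F$ in $C([0,T];L^2)$. This closure contains the solutions of (SQG) with data in $\mathcal K$. For $f,g\in\overline{\mathcal F}$ and every $J$,

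$$
\sup_{[0,T]}\|f-g\|_{B^2}\le C\,4^J\sup_{[0,T]}\|f-g\|+2\varepsilon_J .
$$

So within $\overline{\mathcal F}$, convergence in $C([0,T];L^2)$ implies convergence in $C([0,T];B^2)$.

For the first assertion, let $\mathcal K$ consist of a convergent sequence of data and its limit, and use (12). For the second, take $\mathcal K=\{\theta_0\}$ and use (14). $\blacksquare$
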